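\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}

\title{The Non-Archimedean Ohsawa--Takegoshi Theorem in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stevenson's extension theorem for the Berkovich disc is generalized to polydiscs of every dimension, with the optimal constant $1$. It holds over fields of residue characteristic zero, perfect fields of positive characteristic, and perfectoid fields. Over every other field it fails, whatever the constant. We also treat extension from a point of a smooth affine variety, extension from a hyperplane, and Demailly approximation.
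\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a plurisubharmonic (psh) weight $\varphi$ on a bounded pseudoconvex domain in $\C^n$, the theorem of Ohsawa and Takegoshi \cite{OT87} extends holomorphic functions from a linear subspace with an $L^2$ estimate that is independent of $\varphi$. The sharp constants are due to B{\l}ocki \cite{Blo13} and Guan--Zhou \cite{GZ15}. Extension from a single point is already enough for Demailly's approximation of psh functions.

Let $k$ be a complete non-Archimedean field, possibly trivially valued. Let $X$ be the Berkovich closed unit polydisc over $k$, with coordinates $T=(T_1,\dots,T_n)$, and put $A=-\log\|dT_1\wedge\dots\wedge dT_n\|$, where $\|\cdot\|$ is Temkin's geometric K\"ahler seminorm \cite{Tem16}. For a psh function $\varphi$ and an analytic function $f$, set
\[
\|f\|_\varphi=\sup_{\{A<+\infty\}}|f|e^{-\varphi-A},\qquad
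\|f\|^+_\varphi=\lim_{\epsilon\to0^+}\|f\|_{(1+\epsilon)\varphi}.
\]
For $n=1$, Stevenson \cite{Ste17} showed that for each quasisubharmonic $\varphi$ and each $z\in X$ there is a polynomial $f\neq0$ with $\|f\|_\varphi^+\le|f(z)|e^{-\varphi(z)}$. He assumes that $k$ is algebraically closed, trivially valued, or spherically complete of residue characteristic zero. His proof is an induction on subtrees of the disc, and he leaves the higher-dimensional case open.

We settle the question in every dimension and over every field. Call $k$ \emph{admissible} if it has residue characteristic zero, or is perfect of characteristic $p>0$, or is perfectoid of characteristic zero. Our weights, the psh functions \emph{of degree at most $d$}, are defined in \S\ref{sec:psh}. For $n=1$ they include all quasisubharmonic functions of mass $d$.

\begin{thmx}\label{thm:A}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] Suppose that $k$ is admissible. Let $\varphi$ be psh of degree at most $d$ on $X$, and let $z\in X$. There is a nonzero $f\in k[T]$ of degree at most $d$ such that $\|f\|^+_\varphi<+\infty$ and, if $\varphi(z)>-\infty$,
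\[
\|f\|_\varphi^+\le|f(z)|e^{-\varphi(z)}.
\]
\item[(ii)] Suppose that $k$ is not admissible. For every $C\ge1$ there are a psh function $\varphi$ of finite degree and a point $z$ with $\varphi(z)>-\infty$ such that no nonzero $f\in k\{T\}$ satisfies $\|f\|_\varphi^+\le C|f(z)|e^{-\varphi(z)}$.
\end{enumerate}
\end{thmx}

The weights $0$ and $d\log|T_1|$ show that the constant and the degree in (i) are optimal. By (ii), there is no such theorem over $\Q_p$, even for $n=1$. Part (ii) also shows that the trivially valued fields in \cite{Ste17} have to be assumed perfect.

The polydisc may be replaced by a domain in any smooth affine variety, at the cost of an arbitrarily small loss.

\begin{thmx}\label{thm:B}
Let $k$ be admissible, $Y$ a smooth connected affine $k$-variety, and $U\subseteq Y^{\rm an}$ an analytic domain. Let $z\in U$ be a $k$-rational point with local parameters $\xi_1,\dots,\xi_n\in\cO(Y)$. Let $\varphi$ be psh of finite degree on $U$, with $\varphi(z)>-\infty$. For every $C>1$ there is a regular $n$-form $\omega$ on $Y$, equal to $d\xi_1\wedge\dots\wedge d\xi_n$ at $z$, such that
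\[
\|\omega\|\le C\,|\xi_1\cdots\xi_n|\,e^{\varphi-\varphi(z)}\quad\text{on }U.
\]
\end{thmx}

Extension from a hyperplane requires more of the field. Let $X^-$ be the open unit polydisc and $H=X^-\cap\{T_n=0\}$. Define $\|\cdot\|_{\varphi,X^-}$ and $\|\cdot\|_{\varphi,H}$ as above, using Temkin's metric on $X^-$ and on $H$ respectively.

\begin{thmx}\label{thm:C}
Let $k$ have residue characteristic zero, and let $\varphi$ be a function on $X^-$ that is psh on every smaller closed polydisc. For every $C>1$, every $f\in\cO(H)$ extends to some $F\in\cO(X^-)$ with
\[
\|F\|_{\varphi,X^-}\le C\|f\|_{\varphi,H}.
\]
One can take $C=1$ if $k$ is spherically complete. If instead $k$ has residue characteristic $p>0$ and $n\ge3$, the statement fails for all $C<|p|^{-(p-1)/(p^2+p+1)}$, and so for all $C$ in characteristic $p$.
\end{thmx}

We do not decide the case $n=2$ in residue characteristic $p$, nor whether some larger constant works for hyperplanes in mixed characteristic.

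Theorem \ref{thm:A} gives a regularization theorem in all dimensions. For $m\ge1$, let $V_m$ be the space of $f\in k[T]$ with $\deg f\le md$ and $\|f\|^+_{m\varphi}<+\infty$, and put
\[
\varphi_m=\frac1m\sup_{f\in V_m\setminus\{0\}}\log\frac{|f|}{\|f\|^+_{m\varphi}}.
\]

\begin{thmx}\label{thm:D}
Let $k$ be admissible and let $\varphi$ be psh of degree at most $d$ on $X$. Each $\varphi_m$ is a uniform limit of Fubini--Study functions of degree at most $d$. We have $\varphi\le\varphi_m$ on $X$ and $\varphi_m\le\varphi+A/m$ on $\{A<+\infty\}$. Moreover, $\varphi_m\to\varphi$ at every point of $X$.
\end{thmx}

In higher dimensions, Chen--Moriwaki \cite{CM15} and Fang \cite{Fan23} extend sections of high powers of a semipositive line bundle, with a subexponential loss that depends on the metric. Over trivially or discretely valued fields, psh functions have been regularized using multiplier ideals \cite{BFJ16,BBJ21} and test ideals \cite{GJKM17,FGK22}. Over trivially valued fields, estimates of the shape in Theorem \ref{thm:D} appear in \cite{BBJ21} and, for envelopes at divisorial points in characteristic $p$, in the recent work of Fang--Han--Xia \cite{FHX26}.

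Our proofs reduce to the weights $c\log|g|$. In residue characteristic $p$, the extension is the trace of a root of $g$, and the main point is that traces do not increase Temkin's seminorm. In characteristic $p$ the trace is the Cartier operator, whose relation to log discrepancies is known \cite{Can17,FHX26}. In mixed characteristic we use an approximate root supplied by Scholze \cite{Sch12}; the idea of replacing Frobenius by perfectoid covers in the theory of multiplier ideals is due to Ma--Schwede \cite{MS18}. In residue characteristic zero we adapt the proof of the restriction theorem for multiplier ideals \cite[\S9.5]{Laz04} and transfer it to arbitrary fields by model theory. A separate argument shows that the constant $1$ is attained even when $k$ is not spherically complete.

Background is collected in \S\ref{sec:prelim}. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:point}, Theorem \ref{thm:C} in \S\ref{sec:hyperplane}, and Theorem \ref{thm:D} in \S\ref{sec:demailly}.

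\section{Preliminaries}\label{sec:prelim}

Write $K$ for the completed algebraic closure of $k$, $\Aff^n$ for the Berkovich affine space, and $x_G$ for the Gauss point of $X$. A complete extension $L$ of $K$ is \emph{large} if it is algebraically closed and spherically complete, with $|L^*|=\R_{>0}$. Every point of $X$ lifts to a rational point over some large field. Absolute values always extend that of the ground field.

\subsection{Normed spaces and admissible fields}

We use the following standard facts \cite[Ch.~2]{BGR84}, \cite[\S1]{BE21}. For each $t<1$, a finite-dimensional normed $k$-space has a \emph{$t$-orthogonal} basis $(e_i)$, meaning that $\|\sum a_ie_i\|\ge t\max|a_i|\|e_i\|$. The norm is \emph{diagonalizable} if $t=1$ is possible, as is always the case when $k$ is spherically complete. A subspace of a diagonalizable space is diagonalizable and has an orthogonal complement. A linear form on a finite-dimensional subspace extends to any space of countable dimension, with an arbitrarily small increase in norm. No increase is needed if $k$ is spherically complete.

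If $L$ is large, then any product $L^I$ is c-compact \cite{Spr65}: a family of closed convex subsets with the finite intersection property has a common point. Here a convex set is a translate of an $L^\circ$-submodule. The next lemma is a special case.

\begin{lemma}\label{lem:compact}
Let $L$ be large, $W\subset L[T]$ a finite-dimensional affine subspace, $\Sigma\subseteq\Aff^n_L$, and $c\colon\Sigma\to[0,+\infty)$. Suppose that for each finite $\Sigma'\subseteq\Sigma$ and each $\eta>0$, some $F\in W$ satisfies $|F|\le c+\eta$ on $\Sigma'$. Then some $F\in W$ satisfies $|F|\le c$ on $\Sigma$.
\end{lemma}

For a finite separable extension $\ell/k$, let $\tau(\ell/k)\in(0,1]$ be the operator norm of the trace. The following is a form of the characterization of deeply ramified fields; compare \cite[\S6.6]{GR03} and \cite[\S3.5]{KL15}.

\begin{lemma}\label{lem:fields}
If $k$ is admissible, then $\tau(\ell/k)=1$ for all finite $\ell/k$. Conversely, if $k$ has characteristic zero and $\inf_\ell\tau(\ell/k)>0$, then $k$ is admissible.
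\end{lemma}

\begin{proof}
In residue characteristic zero, $|\Tr1|=1$. For perfect $k$ of characteristic $p$, the identity $\Tr(a^p)=\Tr(a)^p$ gives $\tau=\tau^p$. For perfectoid $k$, almost purity \cite[6.6.2, 6.6.6]{GR03} implies that $\Tr(\ell^\circ)$ contains the maximal ideal of $k^\circ$.

For the converse, assume the residue characteristic is $p>0$, and put $\theta=|p|^{1/(2p-2)}$. We claim that a finite extension $\ell$ of $k$ is perfectoid if $\tau(\ell'/\ell)>\theta$ for all finite $\ell'/\ell$. Let $b\in\ell$ and $a^p=b$. Pick $u\in\ell(a)$ of trace $1$ with $|u|\le\theta^{-1}$, and set $c=\Tr(ua)\in\ell$. The conjugates of $a$ lie within $\theta^2|a|$ of $a$, so $|c-a|\le\theta|a|$ and $|b-c^p|\le\theta|b|$. Thus $|\ell^*|$ is $p$-divisible. Repeating the step with $b-c^p$ shows that Frobenius is surjective on $\ell^\circ/p$. This proves the claim.

Choose a Galois extension $\ell/k$ with $\theta\,\tau(\ell/k)<\inf\tau$. Since $\tau$ is submultiplicative in towers, the claim applies to $\ell$. The Galois group acts faithfully on the tilt $\ell^\flat$, because the elements $u^\sharp$ generate $\ell$ topologically. By the characteristic $p$ case, there is $u\in\ell^\flat$ with $\sum_\sigma\sigma u=1$ and $|u|$ arbitrarily close to $1$. Then $|\Tr(u^\sharp)-1|\le|p||u|<1$, so $\tau(\ell/k)=1$. Hence $\inf\tau>\theta$, and the claim applies to $k$.
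\end{proof}

\subsection{Plurisubharmonic functions}\label{sec:psh}

A \emph{Fubini--Study function of degree at most $d$} is a finite maximum
\[
\psi=\tfrac1m\max_j(\log|g_j|+\lambda_j),\qquad 0\neq g_j\in K[T],\quad \deg g_j\le md,\quad \lambda_j\in\R.
\]
Let $U\subseteq\Aff^n_k$. A function $\varphi\colon U\to[-\infty,+\infty)$, not identically $-\infty$, is \emph{psh} if its pullback to $U_K$ is the pointwise limit of a net of Fubini--Study functions $\psi$ with $\psi\ge\varphi$ on $U_K$. It has \emph{degree at most $d$} if all the $\psi$ can be taken of degree at most $d$. In Theorem \ref{thm:B}, we apply this definition through any closed embedding of $Y$ in an affine space.

Psh functions are upper semicontinuous and remain psh after a ground field extension. On $X$ they attain their maximum at $x_G$. Psh metrics on $\cO_{\mathbf P^n}(d)$, that is, decreasing limits of Fubini--Study metrics, restrict to psh functions of degree at most $d$.

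For $n=1$, a quasisubharmonic function of mass $d$ is, over $K$, the decreasing limit of its retractions to finite subtrees \cite[\S2.2]{Ste17}, whose ends may be taken of type 2 or 3. Up to a constant, such a retraction is the integral of the functions $\log\max\{|T-a|,r\}$ against a positive measure of mass $d$ on the subtree. It is therefore a uniform limit of Fubini--Study functions of degree at most $d$. So our class contains that of \cite{Ste17}.

\subsection{Temkin's metric}

Let $\cF/K$ be a finitely generated field of transcendence degree $n$, and let $x$ be an absolute value on $\cF$. For $u\in(\cF^*)^n$, write $\dlog u=\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}$. For $\omega\in\Omega^n_{\cF/K}$, set
\begin{equation}\label{eq:norm}
\|\omega\|_x=\inf\{|\omega/\dlog u|_x:\dlog u\ne0\}.
\end{equation}
Then $\|\dlog u\|_x\le1$, and $\sup_u\|\dlog u\|_x=1$ unless the seminorm is zero. Suppose that $t=\|\dlog u\|_x>0$, and put $\partial_j=u_j\,\partial/\partial u_j$. By definition, $t^{-1}$ is the best constant in
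\begin{equation}\label{eq:jacobian}
|\det(\partial_jv_i)|_x\le t^{-1}|v_1\cdots v_n|_x\qquad(v_1,\dots,v_n\in\cF).
\end{equation}
Taking $v_i=u_i$ for $i\ne j$ shows that $\partial_j$ has operator norm at most $t^{-1}$. Hence the $\partial_j$ extend to the completion of $\cF$, and \eqref{eq:jacobian} holds there too.

Temkin's seminorm is the largest seminorm on top forms over the completion such that $\|dv_1\wedge\dots\wedge dv_n\|\le|v_1\cdots v_n|$. It is thus at most \eqref{eq:norm}, and by \eqref{eq:jacobian} it equals \eqref{eq:norm}. At points of a smooth variety that are not absolute values of the function field, it vanishes on top forms. In particular,
\[
e^{-A(x)}=\inf\frac{|u_1\cdots u_n(x)|}{|\det(\partial u_i/\partial T_j)(x)|}\qquad(x\in\Aff^n_K),
\]
the infimum being over polynomials for which the denominator is nonzero. So $e^{-A}$ is upper semicontinuous, is at most $|T_1\cdots T_n|$, and does not increase when a point is lifted to a bigger ground field. It is Galois invariant, which defines $A$ on $\Aff^n_k$.

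\begin{lemma}\label{lem:gauss}
If $y$ is a Gauss extension of $x$ to $\cF(S)$, of any radius, then $\|\omega\wedge\dlog S\|_y=\|\omega\|_x$. In particular, $\|\dlog T\|=1$ at all monomial points.
\end{lemma}

\begin{proof}
The tuples $(u,S)$ give one inequality. For the other, \eqref{eq:jacobian} holds for $(u,S)$, with the same constant, when the $v_i$ are monomials $aS^j$. It follows for polynomials by multilinearity, and for rational functions by the additivity of $\dlog$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $k$ be admissible, $L\supseteq K$ complete and algebraically closed, and $x\in\Aff^n_k$. The set $\Lambda(x)$ of points $y\in\Aff^n_L$ above $x$ with $A(y)\le A(x)$ is nonempty. Let $\lambda\colon E\to k$ be a bounded linear form on a $k$-subspace $E\subseteq L$. Then every polynomial $F$ with coefficients in $E$ satisfies
\[
|\lambda(F)(x)|\le\|\lambda\|\sup_{\Lambda(x)}|F|,
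\]
where $\lambda$ is applied to each coefficient.
\end{lemma}

\begin{proof}
Let $x'\in\Aff^n_K$ lie above $x$. As $K$ is algebraically closed, the tensor norm on $L\otimes_K\cH(x')$ is multiplicative \cite[Cor.~3.14]{Poi13}, and so defines a point $x'_L$. If the $e_i\in L$ are $t$-orthogonal over $K$ and $F=\sum e_iF_i$ with $F_i\in K[T]$, then
\begin{equation}\label{eq:tensor}
|F(x'_L)|\ge t\max_i|e_i||F_i(x')|.
\end{equation}
Expanding a Jacobian multilinearly and letting $t\to1$ gives $A(x'_L)\le A(x')$. Thus $x'_L\in\Lambda(x)$.

For the inequality, we may take $E$ finite-dimensional, and we may enlarge it at an arbitrarily small cost in $\|\lambda\|$. If $E$ is a finite Galois extension of $k$, then $\lambda=\Tr(b\,\cdot)$ for some $b$, and $|b|=\|\lambda\|$ by Lemma \ref{lem:fields}. Hence $\lambda(F)=\sum_\sigma\sigma(bF)$ and $|\lambda(F)(x)|\le\|\lambda\|\sup_{x'}|F(x')|$. By density, this holds whenever $E\subseteq K$. In general, write $\lambda(F)=\sum\lambda_i(F_i)$, where $\lambda_i=\lambda(e_i\,\cdot)$ has norm at most $|e_i|\|\lambda\|$, and use \eqref{eq:tensor}.
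\end{proof}

The same proof works at absolute values on the function field of a geometrically integral affine variety, with the norm of a nonzero rational top form in place of $e^{-A}$.

\section{Extension from a point}\label{sec:point}

We deduce Theorem \ref{thm:A}(i) from a variant over large fields, in which the estimate improves where a given polynomial is small.

\begin{theorem}\label{thm:variant}
Let $L$ be large, and let $\varphi$ be psh of degree at most $d$ on $X_L$, with $\varphi(x_G)=0$. Let $z\in X(L)$ with $\varphi(z)>-\infty$, and let $h\in L[T]$ have Gauss norm $1$. There are $s>0$, $\theta\in(0,1)$, and $F\in L[T]$ of degree at most $d$, such that $F(z)=1$, $\|F\|^+_\varphi<+\infty$, and
\[
|F|e^{-A}\le e^{\varphi-\varphi(z)}\max\{|h|,\theta\}^s\quad\text{on }X_L.
\]
\end{theorem}

The proof is in \S\ref{sec:variant}. The extra factor enters through the following lemma.

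\begin{lemma}\label{lem:attain}
Let $N_0\le N\le N_1$ be norms on a finite-dimensional $k$-space $V$, with $N_0$ diagonalizable. Suppose that for every $\gamma>1$ there is $\kappa\in(0,1)$ such that $N_1(f)\ge\gamma N_0(f)$ implies $N(f)\le\kappa N_1(f)$. If $\nu$ is a seminorm with $\sup\nu/N_1\ge1$, then $\nu(f)\ge N(f)$ for some $f\ne0$.
\end{lemma}

\begin{proof}
Call a subspace \emph{$\beta$-good} if $N_1\le\beta N_0$ on it. Let $r$ be the largest integer such that, for every $\beta>1$, there is a $\beta$-good subspace $U_\beta$ of dimension $r$. Fix $\gamma>1$ such that no subspace of dimension $r+1$ is $\gamma$-good, and take the corresponding $\kappa$. Fix $1<\beta_0<\min\{\gamma,\kappa^{-1}\}$, put $U=U_{\beta_0}$, and let $W$ be an $N_0$-orthogonal complement of $U$. We have $N_1\ge\gamma N_0$ on $W$, since otherwise some $U\oplus kw$ would be $\gamma$-good. So $N\le\kappa N_1$ on $W$, and $V=U_\beta\oplus W$ for all $\beta\le\beta_0$.

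Let $0\ne u\in U$, and write $u=u'+w$ with $u'\in U_\beta$ and $w\in W$. Then $N_0(u')=\max\{N_0(u),N_0(w)\}$, and therefore
\[
\gamma N_0(w)\le N_1(w)\le\beta_0N_0(u').
\]
It follows that $N_0(u')=N_0(u)$ and $N(u)\le\max\{\beta,\kappa\beta_0\}N_0(u)$. Letting $\beta\to1$, we find $N=N_0$ on $U$.

Suppose that $\nu<N$ on $V\setminus\{0\}$. As $U$ has an orthogonal basis, $\nu\le\kappa'N_0$ on $U$ for some $\kappa'<1$. For $f=u+w\in U\oplus W$ we have $N_0(u)\le N_1(f)$, and hence $N_1(w)\le\beta_0N_1(f)$. Thus $\nu\le\max\{\kappa',\kappa\beta_0\}N_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
We may assume $\varphi(x_G)=0$. If $\varphi(z)=-\infty$, replace $z$ by $x_G$. Let $V$ be the space of $f\in k[T]$ with $\deg f\le d$ and $\|f\|^+_\varphi<+\infty$. For $f\in V$ and $0\le t\le1$,
\[
\|f\|_\varphi\le\|f\|_{(1+t\epsilon)\varphi}\le\|f\|_\varphi^{1-t}\|f\|_{(1+\epsilon)\varphi}^t,
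\]
and the right side is finite for small $\epsilon$. So $\|f\|^+_\varphi=\|f\|_\varphi$ on $V$. Call this norm $N$, and put $\nu(f)=|f(z)|e^{-\varphi(z)}$.

Let $h\in k[T]$ have Gauss norm $1$. Apply Theorem \ref{thm:variant} at a rational point above $z$ over a large field, obtaining $s$, $\theta$ and $F$. We are free to increase $\theta$ within $(0,1)$. Put $w=\max\{|h|,\theta\}$ and define a norm on $V$ by
\[
N_1(f)=\sup_{\{A<+\infty\}}|f|e^{-\varphi-A}w^{-s}.
\]
Write $F=\sum e_if_i$, with $f_i\in k[T]$ and the $e_i$ $t$-orthogonal over $k$. Lemma \ref{lem:descent}, applied to the coordinate forms, gives $f_i\in V$ and $t|e_i|N_1(f_i)\le e^{-\varphi(z)}$. Some $i$ has $|e_i||f_i(z)|\ge1$. Letting $t\to1$ gives
\begin{equation}\label{eq:sup}
\sup\nu/N_1\ge1.
\end{equation}
If $k$ is spherically complete, take $h=1$. Then $N_1=N$, and the supremum is attained at a member of an orthogonal basis. This proves the theorem for such fields.

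In general, let $K'$ be a spherical completion of $K$. It is algebraically closed and has the same residue field as $K$. The case just proved, at the Gauss point, yields $G\in K'[T]$ of Gauss norm $1$ with $|G|e^{-A}\le e^\varphi$. The reduction of $G$ has coefficients algebraic over the residue field of $k$, so it divides the reduction of some $h\in k[T]$ of Gauss norm $1$. Then $|h|\le\max\{|G|,\theta_0\}$ for some $\theta_0<1$. Use this $h$ above, with $\theta\ge\theta_0$. Evaluating at a point of $\Lambda(x)$, we obtain
\[
e^{-\varphi(x)-A(x)}\le w(x)^{-1}\qquad\text{if }w(x)>\theta\text{ and }A(x)<+\infty.
\]
Let $N_0$ be the Gauss norm on $V$; it is diagonalizable, and $N_0\le N\le N_1$. Suppose that $N_1(f)\ge\gamma N_0(f)$, and put $\theta'=\max\{\theta,\gamma^{-1/2}\}$. Where $w\le\theta'$, we have $|f|e^{-\varphi-A}\le\theta'^sN_1(f)$. Elsewhere, $|f|e^{-\varphi-A}\le N_0(f)/w\le\gamma^{-1/2}N_1(f)$. So Lemma \ref{lem:attain} applies, and \eqref{eq:sup} finishes the proof.
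\end{proof}

In particular, $\varphi$ is finite on $\{A<+\infty\}$. So $\|f\|_\varphi$ is also the supremum over $\{\varphi>-\infty\}$, which is the definition in \cite{Ste17}.

\subsection{Proof of Theorem \ref{thm:variant}}\label{sec:variant}

Throughout, $L$ is large. The central statement is the following.

\begin{proposition}\label{prop:key}
Let $g\in L[T]$ with $g(0)=1$, and let $c\in\Q_{>0}$. There is $F\in L[T]$ with $F(0)=1$ such that $\|F\dlog T\|\le|g|^c$ at every absolute value of $L(T)$.
\end{proposition}

In residue characteristic $p$ we need two trace estimates.

\begin{lemma}\label{lem:cartier}
If $L$ has characteristic $p$, the Cartier operator $\mathcal C$ on $\Omega^n_{L(T)/L}$ satisfies $\|\mathcal C\omega\|_x^p\le\|\omega\|_x$ for every absolute value $x$.
\end{lemma}

\begin{proof}
We may assume the seminorm is nonzero. Choose $u$ with $t=\|\dlog u\|_x$ close to $1$. Then $u$ is a $p$-basis, and $\mathcal C(a\dlog u)=a_0\dlog u$, where $a_0^p=\prod_j(1-\partial_j^{p-1})a$. As each $\partial_j$ has norm at most $t^{-1}$, we get $\|\mathcal C\omega\|_x^p\le t^{-n(p-1)}\|\omega\|_x$. Let $t\to1$.
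\end{proof}

The second estimate is a form of the comparison between differents and differentials \cite[\S6.3]{GR03}.

\begin{lemma}\label{lem:kummer}
Let $L$ have characteristic zero and residue characteristic $p$. Let $\cF'=\cF(b^{1/p})$ be a degree $p$ extension of function fields in $n$ variables over $L$. For $\omega\in\Omega^n_{\cF'/L}$ and an absolute value $x$ of $\cF$,
\[
\|\Tr\omega\|_x\le\max_{y\mid x}\|\omega\|_y.
\]
\end{lemma}

\begin{proof}
We may write $\omega=a\eta$, where $a\in\cF'$ and $\eta=\dlog u$ comes from $\cF$ and has $\|\eta\|_x>0$. Then $\Tr\omega=\Tr(a)\eta$. If $x$ has $p$ extensions, each identifies $\cF'$ with a subfield of the completion of $\cF$. Derivations extend uniquely to $\cF'$, so \eqref{eq:jacobian} gives $\|\eta\|_y=\|\eta\|_x$, and the lemma follows.

Otherwise $x$ has a single extension $y$. Let $\sigma$ generate the Galois group, and let $\delta$ be the operator norm of $\sigma-1$. Testing on $b^{1/p}$ gives $|p|\le\delta^{p-1}\le1$. Since $\Tr=\sum_{i=1}^p\binom pi(\sigma-1)^{i-1}$, the trace has norm at most $\delta^{p-1}$. It now suffices to prove
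\begin{equation}\label{eq:different}
\|\eta\|_y\ge\delta^{p-1}\|\eta\|_x.
\end{equation}
Fix $t\in(0,1)$ and $w\ne0$ with $|\sigma w-w|\ge t\delta|w|$. Let $P(S)=\sum c_jS^j$ be its minimal polynomial. Every nontrivial power of $\sigma$ generates the group, so it moves $w$ by the same distance as $\sigma$. Hence $|P'(w)|\ge(t\delta|w|)^{p-1}$.

Write $P(S)/(S-w)=\sum b_jS^j$, so that $|b_j|\le|w|^{p-1-j}$. By Euler's formula, any $v\in\cF'$ equals $\sum_{j<p}v_jw^j$ with $v_j=\Tr(vb_j/P'(w))$. Thus $|v_jw^j|\le t^{1-p}|v|$. Omitting zero terms, we have
\[
\dlog v=\sum_{j<p}\frac{v_jw^j}{v}(\dlog v_j+j\dlog w),\qquad
\dlog w=-\sum_{j<p}\frac{c_jw^j}{wP'(w)}\dlog c_j.
\]
The coefficients are bounded by $t^{1-p}$ in the first sum, and by $(t\delta)^{1-p}$ in the second. The form $\dlog w$ occurs at most once in a nonzero wedge product. So every logarithmic top form of $\cF'$ is a combination of logarithmic top forms of $\cF$, with coefficients bounded by $t^{(n+1)(1-p)}\delta^{1-p}$. Letting $t\to1$ proves \eqref{eq:different}.
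\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The case of residue characteristic zero is proved in \S\ref{sec:vanishing}, independently of this section. Assume the residue characteristic is $p$. Fix a finite set $\Sigma$ of absolute values and a fraction $a/q\in[c,c+1]$ with $q=p^e$. By Lemma \ref{lem:compact}, it is enough to find $F$ with
\[
F(0)=1,\qquad\deg F\le\tfrac aq\deg g,\qquad\|F\dlog T\|\le|g|^{a/q}\ \text{ on }\Sigma.
\]
Replacing $g$ by $g^a$ and rescaling $T$, we may assume that $a=1$ and $\Sigma\subset X_L$.

In characteristic $p$, write $g=\sum g_\beta T^\beta$ and put $F=\sum g_{q\beta}^{1/q}T^\beta$. Then $F\dlog T=\mathcal C^e(g\dlog T)$, and Lemma \ref{lem:cartier} gives the estimate.

In characteristic zero, let $R=L\langle T_0^{1/p^\infty},\dots,T_n^{1/p^\infty}\rangle$. Scholze's approximation lemma \cite[Lemma~6.5]{Sch12} implies the following: for homogeneous $G\in R^\circ$ and $\eta>0$, there is a homogeneous $G_1\in R^{\flat\circ}$ of the same degree such that $|G_1^\sharp|=|G|$ at all points where $|G|\ge\eta$. Apply this to a scalar multiple $G$ of the homogenization of $g$, with $\eta$ small. The element $(G_1^{1/q})^\sharp$ is homogeneous of degree $(\deg g)/q$.

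Set all roots of $T_0$ equal to $1$ in this element, divide by the constant term, and discard a sufficiently small tail. We obtain, for some power $Q$ of $p$, a polynomial $h\in L[T_1^{1/Q},\dots,T_n^{1/Q}]$ of degree at most $(\deg g)/q$, with $h(0)=1$ and $|h|=|g|^{1/q}$ at all points above $\Sigma$. Let $F$ be the sum of the terms of $h$ with integral exponents. Since $\dlog T^{1/Q}=Q^{-n}\dlog T$,
\[
F\dlog T=\Tr_{L(T^{1/Q})/L(T)}\big(h\dlog T^{1/Q}\big).
\]
We have $\|\dlog T^{1/Q}\|\le1$, so repeated use of Lemma \ref{lem:kummer} gives the estimate.
\end{proof}

Order $\Z^n$ first by total degree and then lexicographically. Call a Laurent polynomial \emph{normalized} if its least term is the constant $1$.

\begin{corollary}\label{cor:laurent}
Let $g_1,\dots,g_r$ be normalized, with Newton polytopes $P_i$, and let $c_i\in\Q_{>0}$. There is a Laurent polynomial $F$, with constant term $1$ and exponents in $\sum c_iP_i$, such that $\|F\dlog T\|\le\prod|g_i|^{c_i}$ at every absolute value of $L(T)$.
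\end{corollary}

\begin{proof}
Taking a product of powers, we reduce to $r=1$. The exponents of $g_1$ span a strictly convex rational cone, whose dual therefore contains a lattice basis. So $g_1$ becomes a polynomial after an invertible monomial substitution, which preserves $\dlog T$ up to sign. Apply Proposition \ref{prop:key}. By Lemma \ref{lem:gauss}, $|F|\le|g_1|^{c_1}$ at all monomial points, and this forces the exponents of $F$ to lie in $c_1P_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variant}]
Translate so that $z=0$. Let $h_0$ be the sum of the terms of $h$ whose coefficients have absolute value $1$. Choose $\theta\in(0,1)$ at least the Gauss norm of $h-h_0$, so that $|h_0|\le w:=\max\{|h|,\theta\}$. Write $h_0=aT^\alpha h_1$, with $|a|=1$ and $h_1$ normalized. Choose rational $s,\epsilon_0>0$ with
\[
(1+\epsilon_0)d+s\deg h_0<\lfloor d\rfloor+1.
\]
In particular, $s\alpha_i<1$ for all $i$.

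Let $\psi\ge\varphi$ be a Fubini--Study function of degree at most $d$. Choose an index $j$ at which its defining maximum is attained at $0$, and put $g=g_j/g_j(0)$. Then
\begin{equation}\label{eq:choose}
g(0)=1,\qquad\deg g\le md,\qquad|g|^{1/m}\le e^{\psi-\varphi(0)}.
\end{equation}
For rational $\epsilon\in(0,\epsilon_0]$, apply Corollary \ref{cor:laurent} to $g$ and $h_1$, with exponents $(1+\epsilon)/m$ and $s$. Each exponent of the resulting $F$ has coordinates greater than $-1$ and total degree less than $\lfloor d\rfloor+1$. So $F$ is a polynomial of degree at most $d$, with $F(0)=1$. Since $|T_1\cdots T_n|\le|T^\alpha|^s$ on $X_L$, it satisfies
\[
|F|e^{-A}\le w^se^{(1+\epsilon)(\psi-\varphi(0))}.
\]
By Lemma \ref{lem:compact}, there is such a polynomial $F_\epsilon$ satisfying this inequality with $\varphi$ in place of $\psi$. In particular, $F_\epsilon$ lies in the affine space
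\[
\{F:\deg F\le d,\ F(0)=1,\ \|F\|^+_\varphi<+\infty\}.
\]
Let $\epsilon\to0$, applying Lemma \ref{lem:compact} in this space.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(ii)}

It suffices to treat $n=1$. Indeed, if $\varphi$ depends only on $T_1$, then Lemma \ref{lem:gauss} gives $\|f(T_1,0,\dots,0)\|^+_\varphi\le\|f\|^+_\varphi$, the left side being computed on the disc. For $a\in K^\circ$, let $x_{a,r}\in X$ be the point given by the disc of centre $a$ and radius $r$. Then $e^{-A(x_{a,r})}=r$.

\emph{Case 1: $k$ is imperfect of characteristic $p$.} Choose $b\in k^\circ\setminus k^p$, and put $a=b^{1/p}$ and $\varphi=\frac1p\log|T^p-b|$. Then $e^{\varphi(x_{a,r})}=r$. If $\|f\|^+_\varphi$ is finite, then $f(a)=0$, so $T^p-b$ divides $f$. Hence
\[
|f(x_{a,r})|e^{-\varphi(x_{a,r})}\le r^{p-1}|f(x_G)|\le r^{p-1}\|f\|^+_\varphi.
\]
Take $z=x_{a,r}$ with $Cr^{p-1}<1$.

\emph{Case 2: $k$ has characteristic zero and residue characteristic $p$.} Suppose that some constant $C\ge1$ works at $z=0$ for all weights. Let $\ell=k(a)$ be a finite extension of degree $D$, with $|a|\le1$. We bound $\tau(\ell/k)$ from below independently of $\ell$; by Lemma \ref{lem:fields}, this shows that $k$ is admissible.

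Let $M=p^e$ with $e$ large, and put $a_i=p+p^2i+p^{e+2}a$ for $0\le i<M$. Let $g$ be the product of the monic minimal polynomials of the $a_i$. Then $|g(0)|=|p|^{MD}$. Let $r_0\in(0,1]$ be at most the distance between any two distinct conjugates of $a$, and put $r=|p|^{e+2}r_0$ and $x_i=x_{a_i,r}$. The roots of $g$ are simple and at mutual distance at least $r$. For large $e$,
\[
|g(x_i)|=r|g'(a_i)|\ge r^D\prod_{j\ne i}|p^2(i-j)|^D\ge r^D|p|^{3MD}\ge|g(0)|^4.
\]
Define $\epsilon$ by $|g(0)|^\epsilon=1/(2C)$. Then $0<\epsilon<1$ for large $e$. Put $\varphi=(1-\epsilon)\log|g|$. By assumption there is $f$ with $f(0)=1$ and $\|f\|_\varphi\le\|f\|_\varphi^+\le1/(2|g(0)|)$. Evaluating at $x_G$ and at $x_i$ gives
\[
|f(x_G)|<\frac1{|g(0)|},\qquad
\Big|\frac{f(a_i)}{g'(a_i)}\Big|\le\frac{|g(x_i)|^{-\epsilon}}{|g(0)|}\le\frac{(2C)^4}{|g(0)|}.
\]
The remainder in the Weierstrass division of $f$ by $Tg$ has Gauss norm at most $|f(x_G)|$. By Lagrange interpolation, its coefficient of $T^{MD}$ is
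\[
\frac1{g(0)}+\sum_i\Tr_{\ell/k}\frac{f(a_i)}{a_ig'(a_i)}.
\]
So one of the traces has absolute value at least $1/|g(0)|$. Since $|a_i|=|p|$, we conclude that $\tau(\ell/k)\ge|p|(2C)^{-4}$. \qed

\subsection{Proof of Theorem \ref{thm:B}}

We solve the problem on an ambient affine space and take a residue. The following lemma controls the residue.

\begin{lemma}\label{lem:residue}
Let $Z\subseteq Z'$ be smooth irreducible affine varieties over a large field $L$, of dimensions $n\le r$. Let $\xi_1,\dots,\xi_r$ be \'etale coordinates on $Z'$, with $\xi_j|_Z=0$ for $j>n$. Every absolute value $x$ of $L(Z)$ is a limit in $Z'^{\rm an}$ of absolute values $x_\rho$ of $L(Z')$ with
\[
\|\dlog(\xi_1,\dots,\xi_r)\|_{x_\rho}\ge\|\dlog(\xi_1,\dots,\xi_n)\|_x.
\]
\end{lemma}

\begin{proof}
By the inverse function theorem, for small $\rho$ the map $\cO(Z')\to\cH(x)$ lifts to a homomorphism $\cO(Z')\to\cH(x)\{S_{n+1}/\rho,\dots,S_r/\rho\}$ that sends $\xi_i$ to $\xi_i(x)$ for $i\le n$ and $\xi_j$ to $S_j$ for $j>n$. These images are algebraically independent, so the homomorphism is injective. The Gauss norm of radius $\rho$ thus defines an absolute value $x_\rho$, and $x_\rho\to x$ as $\rho\to0$.

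Let $t$ be the right side of the inequality; we may assume $t>0$. By Lemma \ref{lem:gauss}, \eqref{eq:jacobian} holds with constant $t^{-1}$ on the completion of $L(Z)(S)$, for the tuple $(\xi_1,\dots,\xi_n,S)$. The derivations involved restrict to the $\xi_j\,\partial/\partial\xi_j$ on $L(Z')$, which is separable algebraic over $L(\xi)$. This gives the inequality.
\end{proof}

Embed $Y$ in affine $r$-space so that $z=0$, $T_i|_Y=\xi_i$ for $i\le n$, and $T_j|_Y\in\mathfrak m_z^2$ for $j>n$. Write $\xi_i=T_i$ for $i\le n$. For $j>n$, choose $\xi_j$ in the ideal of $Y$ equal to $T_j$ plus terms of degree at least $2$. Then $\xi_j/T_j$ is normalized, and $\Delta=\det(\partial\xi_i/\partial T_j)$ has $\Delta(0)=1$.

Work over a large field $L$. Given $\psi\ge\varphi$, choose $g$ as in \eqref{eq:choose}. For rational $\epsilon,\epsilon'\in(0,1)$, apply Corollary \ref{cor:laurent} to $g$, $\Delta$ and the $\xi_j/T_j$, with exponents $1/m$, $\epsilon$ and $1-\epsilon'$. All exponents of the result have coordinates greater than $-1$. It is therefore a polynomial, and its degree is bounded independently of $\psi,\epsilon,\epsilon'$. Letting $\epsilon'\to0$ by Lemma \ref{lem:compact}, we get $F$ with $F(0)=1$ and
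\[
|F/\Delta|\,\|\dlog(\xi_1,\dots,\xi_r)\|\le|g|^{1/m}|\Delta|^\epsilon.
\]
By Lemma \ref{lem:residue}, applied on $\{\Delta\neq0\}$, the rational form $\omega_F=(F/\Delta)|_Y\,d\xi_1\wedge\dots\wedge d\xi_n$ satisfies
\begin{equation}\label{eq:residue}
\|\omega_F\|\le|\xi_1\cdots\xi_n|\,|g|^{1/m}|\Delta|^\epsilon
\end{equation}
at all absolute values of $L(Y)$.

Suppose that $\omega_F$ has a pole along a prime divisor $Z\subset Y_L$. Then $\Delta$ vanishes on $Z$. Near the generic point of $Z$, choose \'etale coordinates $u$ with $Z=\{u_n=0\}$. Then $\omega_F=a\dlog u$ with $1/a$ regular. Let $x$ extend the Gauss norm of $L(u_1,\dots,u_{n-1})$ to $L(Z)$. Bounded derivations of a complete field remain bounded on finite separable extensions, so the seminorm at $x$ is nonzero. Lemma \ref{lem:residue} gives $x_\rho\to x$ with $\liminf\|\omega_F\|_{x_\rho}>0$. This contradicts \eqref{eq:residue}. Hence $\omega_F$ is regular.

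Regularity of $\omega_F$ is a linear condition on $F$, defined over $k$. By Lemma \ref{lem:compact}, we may let $\epsilon\to0$ and $\psi\to\varphi$ while keeping $\omega_F$ regular and $F(0)=1$. This proves the theorem over $L$, with $C=1$. Finally, apply to $F$ a $k$-linear form $\lambda$ with $\lambda(1)=1$ and $\|\lambda\|\le C$, and use Lemma \ref{lem:descent} on $Y$. \qed

\section{Extension from a hyperplane}\label{sec:hyperplane}

Write $T'=(T_1,\dots,T_{n-1})$. On the hyperplane $\Aff^{n-1}=\{T_n=0\}$, the letter $A$ denotes Temkin's metric of the hyperplane itself.

\begin{proposition}\label{prop:hyperplane}
Let $L$ be large, of residue characteristic zero, and let $\psi$ be a Fubini--Study function over $L$. If $f\in L[T']$ satisfies $|f|e^{-A}\le e^\psi$ on $\Aff^{n-1}_L$, then $f$ extends to some $F\in L[T]$ with $|F|e^{-A}\le|T_n|e^\psi$ on $\Aff^n_L$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:hyperplane}}\label{sec:vanishing}

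In this subsection all fields have residue characteristic zero. Formula \eqref{eq:norm} then makes sense over any valued ground field, and for any $\cF$ of transcendence degree $n$.

\begin{lemma}\label{lem:fubini}
The seminorm \eqref{eq:norm} is unchanged by algebraic extensions of $\cF$. If $\cF$ is algebraically closed and $y$ extends $x$ to $\cF(S)$, then
\[
\|\omega\wedge dS\|_y=r(y)\|\omega\|_x,\qquad\text{where }r(y)=\inf_{a\in\cF}|S-a|_y.
\]
\end{lemma}

\begin{proof}
A bounded derivation $\partial$ of a complete field extends to finite extensions with the same norm. Indeed, such an extension is tame, so it is a tower of unramified and totally ramified radical extensions. Each step has a generator $w$ whose powers form an orthogonal basis, and differentiating its equation gives $|\partial w|\le\|\partial\||w|$. So if $\|\dlog u\|=t>0$ in $\cF$, then $\|\dlog u\|\ge t^n$ in any algebraic extension. Let $t\to1$. The opposite inequality is trivial, and the first assertion follows.

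For the second, factor rational functions into linear factors. For $a\ne b$ we have $\dlog\frac{S-a}{b-a}\wedge\dlog\frac{S-b}{a-b}=0$, because the two fractions sum to $1$. So every logarithmic top form of $\cF(S)$ is an integral combination of forms $\dlog u\wedge\dlog(S-a)=\dlog u\wedge dS/(S-a)$, with $u\in(\cF^*)^n$. The formula follows.
\end{proof}

The theory of algebraically closed, nontrivially valued fields of residue characteristic zero is complete and eliminates quantifiers \cite{Rob56,HHM08}. Definable subsets of the value group are finite unions of intervals. Call a model \emph{real} if its value group lies in $\R_{>0}$. A definable function $\Theta$, with values in the value group together with $0$ and $\infty$, can be evaluated at an absolute value $x$ of $K(T)$ by using the tautological point in an algebraic closure of $(K(T),x)$.

\begin{lemma}\label{lem:definable}
For every such function $\Theta(b,T)$, the function
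\[
b\mapsto\sup_{A(x)<+\infty}\Theta(b,x)e^{-A(x)}
\]
is definable, by the same formula in all real models $K$.
\end{lemma}

\begin{proof}
The function $\Theta'(b,T')=\sup_{a,r}\big(r\inf_{|S-a|<r}\Theta(b,T',S)\big)$ is definable. In a real model the value group is dense, so these suprema and infima are the real ones. Their values do not change on passing to a bigger model. Let $\cF$ be a real model containing $b$ and $T'$. We claim that
\[
\Theta'(b,T')=\sup_y r(y)\,\Theta(b,T',y),
\]
where $y$ runs over the absolute values of $\cF(S)$ with $r(y)>0$.

The Gauss norms with centre $a$ and radii increasing to $r$ show that the right side is at least the left. Conversely, fix $y$. In an algebraic closure of $(\cF(S),y)$, each $S'$ with $|S'-S|<r(y)$ satisfies $|S'-a|=|S-a|$ for all $a\in\cF$. By quantifier elimination, $\Theta$ is constant on this disc. This gives the other inequality.

By the claim and Lemma \ref{lem:fubini}, the supremum for $\Theta$ in $n$ variables equals that for $\Theta'$ in $n-1$ variables. Conclude by induction.
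\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hyperplane}]
Let $\psi$ have degree at most $d$. At monomial points, the two inequalities force $\deg f\le d$ and $\deg F\le d$. By Lemma \ref{lem:compact}, we may replace $\psi$ by its maximum with a constant. So assume that $e^{m\psi}=\max_j|g_j|$, with $g_1$ a nonzero constant.

Fix $n,m,d$ and the number of the $g_j$. By Lemma \ref{lem:definable}, the assertion is then a first-order sentence. By completeness it suffices to prove it over one real model. We take an algebraic closure $K_0$ of $\C(\varpi)$, with an extension of the $\varpi$-adic absolute value.

\emph{Step 1: a model.} The coefficients of $f$ and the $g_j$ lie in the function field of a smooth affine complex curve $B$, whose absolute value comes from a point $o\in B$. Shrinking $B$ and changing $\varpi$, assume that $\varpi$ is an \'etale coordinate vanishing only at $o$. Assume also that on $B\setminus\{o\}$ all coefficients are regular and $g_1$ is a unit.

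By Hironaka's theorem, there is a sequence of smooth blow-ups $P\to\mathbf P^n\times B$, an isomorphism over $\mathbb A^n\times(B\setminus\{o\})$, with the following properties. Let $D$ be the reduced complement of this open set, and $P'$ the closure of $\{T_n=0\}$. Then $D+P'$ has simple normal crossings, and the $g_j$ generate an invertible sheaf $\cO(M)$, with $M$ supported on $D$. Shrinking $B$ again, assume that every component of $D'=D|_{P'}$ meets the fibre over $o$.

\emph{Step 2: the hypothesis.} We show that $\eta'=f\,dT'\wedge\dlog\varpi$ is a section of $K_{P'}+D'+\lfloor M/m\rfloor|_{P'}$. It is regular off $D'$. Let $E$ be a component of $D'$. If $E$ lies over $o$, let $v=\operatorname{ord}_E$. Otherwise $E$ meets a component $E_0$ over $o$, and we let $v$ be the monomial valuation with weights $(i,1)$ at a generic point of $E\cap E_0$, where $i$ is a positive integer.

Write $\eta'=a\eta_0$, with $\eta_0$ a local generator of $K_{P'}+D'$. Along the divisor defining $v$, the form $\eta_0$ has a simple pole, and each $\dlog u\wedge\dlog\varpi$ has at most a simple pole. Rescale $v$ and extend it to an absolute value $x$ of $K_0(T')$. By Lemma \ref{lem:fubini}, we get $|a|_x\le\|f\,dT'\|_x\le e^{\psi(x)}$. Thus $v(a)\ge-v(M)/m$. Letting $i\to\infty$ in the second case, we obtain $\operatorname{ord}_Ea\ge-\operatorname{ord}_E(M)/m$ in both cases, as required.

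\emph{Step 3: vanishing.} Pull back the sum of the hyperplane at infinity and the fibre over $o$, subtract a suitable small exceptional divisor, and rescale. This gives a $\Q$-divisor $G$, ample over $B$, with support $D$ and arbitrarily small positive coefficients. As $M$ is globally generated, $M/m+G$ is ample over $B$, and its round-up is $\lfloor M/m\rfloor+D$. The relative Kawamata--Viehweg theorem \cite[Thm.~1-2-3]{KMM87} gives
\[
H^1(P,K_P+D+\lfloor M/m\rfloor)=0.
\]
So $\eta'$ is the residue of a section of $K_P+P'+D+\lfloor M/m\rfloor$. Up to sign, this section is $F\,(dT/T_n)\wedge\dlog\varpi$ for a polynomial $F$ extending $f$.

\emph{Step 4: the estimate.} An absolute value $x$ of $K_0(T)$ has a centre on $P$, lying over $o$. Near the centre, $\Omega^1_P(\log(D+P'))$ has a basis $\dlog u_0,\dots,\dlog u_n$, where each $u_i$ is a unit or an equation of a component, and $u_0$ defines a component over $o$. The coefficient of $\dlog u_0$ in $\dlog\varpi$ is a positive integer modulo $u_0$, and hence a unit. So $\dlog(u_1,\dots,u_n)\wedge\dlog\varpi$ generates $K_P+P'+D$ there.

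As relative forms, therefore, $F\,dT/T_n=a\dlog(u_1,\dots,u_n)$, where $a^m$ is a local section of $\cO(M)=(g_j)_j$. Hence $\|F\,dT/T_n\|_x\le|a|_x\le e^{\psi(x)}$.
\end{proof}

Proposition \ref{prop:key} in residue characteristic zero now follows by induction on $n$, the case $n=0$ being trivial. Take a solution $f$ for $g|_{T_n=0}$, and apply Proposition \ref{prop:hyperplane} with $e^\psi=|T_1\cdots T_{n-1}||g|^c$.

\subsection{Proof of Theorem \ref{thm:C}}

\emph{Residue characteristic zero.} We may assume $\|f\|_{\varphi,H}=1$. The inequality $|f|e^{-A}\le e^\varphi$ on $H$ persists over a large field $L$, where we now work. Let $X(\rho)$ and $H(\rho)$ be the closed polydiscs of radius $\rho<1$.

Let $\psi$ be a Fubini--Study function, bounded below, with $\psi\ge\varphi$ on $X(\rho)$. Write $f=f_1+f_2$, where $f_1$ is a polynomial and $\sup_{H(\rho)}|f_2|\le\inf e^\psi$. Then $|f_1|e^{-\psi-A}\le1$ on $H(\rho)$. By upper semicontinuity and compactness, this function is less than $\rho^{-1}$ on a slightly bigger polydisc. Since $e^{-A}\le|T_1\cdots T_{n-1}|$, the polynomial $f_1$ satisfies the hypothesis of Proposition \ref{prop:hyperplane} for the weight
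\[
\psi-\log\rho+b\log\max\{1,|T_1|/\rho,\dots,|T_n|/\rho\},
\]
once the integer $b$ is large enough. Let $F_1$ be the resulting extension. Then $F=F_1+f_2$ extends $f$, and $|F|e^{-A}\le e^\psi$ on $X(\rho)$.

Now take $\rho<1$, $\eta>0$, and a finite set $\Sigma\subset\{A<+\infty\}$ contained in a polydisc of radius less than $\rho$. Consider the series $F=\sum F_\beta T^\beta\in L[[T]]$ that restrict to $f$ and satisfy $|F|\le e^{\varphi+A}+\eta$ on $\Sigma$ and at the Gauss point of $X(\rho)$. At that point, $|F|$ means $\sup|F_\beta|\rho^{|\beta|}$. These series form a convex set, closed in the product topology. By the previous paragraph, these sets have the finite intersection property. By c-compactness they have a common element $F$. It converges on $X^-_L$ and satisfies $|F|e^{-A}\le e^\varphi$ there.

On the $k$-span of $1$ and the coefficients of $F$, choose a linear form $\lambda$ with $\lambda(1)=1$ and $\|\lambda\|\le C$. Lemma \ref{lem:descent}, applied to the truncations of $F$, shows that $\lambda(F)$ is the required extension.

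\smallskip
\emph{Residue characteristic $p$.} We use the configuration of the $\mathbf F_p$-rational lines of the projective plane, with which Cascini and Tanaka \cite{CT18} constructed counterexamples to Kawamata--Viehweg vanishing. We take $n=3$; additional variables play no role, and can be given the radius $R$ below.

Let $\mu\subset K$ be the group of $(p^3-1)$-th roots of unity. Put $q=p^2+p+1$ and $c=(2p+1)/q<1$, and set
\[
\ell_a=aT_1+a^pT_2+a^{p^2}T_3,\qquad
\varphi=c\sum_{a\in\mu/\mu_{p-1}}\log|\ell_a|,\qquad f=T_1^pT_2^{p-1}.
\]
The weight is Galois invariant, so it is defined over $k$. On $H$, the $q$ forms $\ell_a$ have pairwise independent reductions. So at a point of $H$ with $\max\{|T_1|,|T_2|\}=R$, all of them except possibly one, say $\ell_a$, have absolute value $R$. Since $e^{-A}\le R|\ell_a|$ there,
\[
|f|e^{-\varphi-A}\le R^{2p-c(q-1)}|\ell_a|^{1-c}\le1.
\]
Thus $\|f\|_{\varphi,H}\le1$.

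Let $F$ extend $f$, and let $G$ be its homogeneous part of degree $2p-1$. For $|\beta|=2p-1$, the congruence $\beta_1+p\beta_2+p^2\beta_3\equiv p^2\pmod{p^3-1}$ holds exactly when $\beta_2+(p+1)\beta_3$ equals $p-1$ or $p^2+2p$. The second value would force $\beta_2+\beta_3\ge2p$, so $\beta=(p,p-1,0)$. Therefore
\[
\sum_{b\in\mu}b^{-p^2}G(b,b^p,b^{p^2})=p^3-1,
\]
and $|G(b,b^p,b^{p^2})|\ge1$ for some $b\in\mu$.

Let $R,\rho\in(0,1)$ with $\rho\ge|p|$. Let $x$ be the monomial point with radii $R,R\rho,R\rho$ in the coordinates $T_1$, $T_2-b^{p-1}T_1$, $T_3-b^{p^2-1}T_1$. Then $|F(x)|\ge R^{2p-1}$ and $e^{-A(x)}=R^3\rho^2$. For $p+1$ of the classes $a$, the reduction of $ab$ in $\mathbf F_{p^3}$ has trace zero, and for these $|\ell_a(x)|\le R\rho$. Hence
\[
\|F\|_{\varphi,X^-}\ge R\rho^{2-c(p+1)}=R\rho^{-(p-1)/q}.
\]
Let $R\to1$ and $\rho\to|p|$. \qed

\section{Demailly approximation on the polydisc}\label{sec:demailly}

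\begin{proof}[Proof of Theorem \ref{thm:D}]
By Theorem \ref{thm:A}(i), applied to $m\varphi$, the space $V_m$ is nonzero and $\varphi_m\ge\varphi$. If $(f_i)$ is a $t$-orthogonal basis of $V_m$, then $\varphi_m$ differs from the Fubini--Study function $\frac1m\max_i\log(|f_i|/\|f_i\|^+_{m\varphi})$ by at most $\frac1m\log t^{-1}$. The upper bound on $\varphi_m$ follows from $|f|e^{-m\varphi-A}\le\|f\|^+_{m\varphi}$.

It remains to prove convergence at an arbitrary $x\in X$. Lift $x$ to a rational point over a large field. Let $x_\rho\in X$ be the image of the Gauss point of the polydisc of radius $\rho$ about this lift. Then $|f(x)|\le|f(x_\rho)|$ for all $f$, and $A(x_\rho)\le-n\log\rho$. Therefore
\[
\varphi(x)\le\varphi_m(x)\le\varphi_m(x_\rho)\le\varphi(x_\rho)-\frac nm\log\rho.
\]
Let $m\to\infty$ and then $\rho\to0$. Since $x_\rho\to x$ and $\varphi$ is upper semicontinuous, $\varphi_m(x)\to\varphi(x)$.
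\end{proof}

\end{document}
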